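\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=380pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,microtype}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\makeatletter
\let\c@equation\c@Thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\WE}{\mathcal{W}}
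\newcommand{\Cof}{\mathcal{C}}
\newcommand{\Fib}{\mathcal{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\rlp}[1]{{#1}^{\boxslash}}
\newcommand{\llp}[1]{{}^{\boxslash}{#1}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title[An elementary proof of the lifting theorem]{An elementary proof of the lifting theorem for accessible model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner, K\k{e}dziorek and Riehl proved that an accessible weak
  factorization system lifts along any left or right adjoint between
  locally presentable categories. Consequently, an accessible model
  structure lifts exactly when an acyclicity condition holds. The known
  proofs depend on limit theorems for accessible and locally presentable
  categories. In this note we give a short proof which needs only the
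  first properties of locally presentable categories. The point is that
  a functorial factorization with just \emph{one} factor in the correct
  class is enough, provided that it detects the other class. Such a
  factorization is lifted by one pullback or pushout, and is then
  corrected by one cofree or free construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A model structure on a category $\M$ consists of weak equivalences $\WE$,
cofibrations $\Cof$ and fibrations $\Fib$, where $\WE$ has the 2-out-of-3
property and the pairs $(\Cof\cap\WE,\Fib)$ and $(\Cof,\Fib\cap\WE)$ are
weak factorization systems. Many model structures are obtained from known
ones by means of an adjunction of one of the forms
\begin{equation}\label{eq:adj}
  \begin{tikzcd}[column sep=large]
    \C \ar[r,shift right=2,"U"'] \ar[r,phantom,"\scriptstyle\bot"] &
    \M \ar[l,shift right=2,"F"']
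  \end{tikzcd}
  \qquad\text{or}\qquad
  \begin{tikzcd}[column sep=large]
    \K \ar[r,shift left=2,"V"] \ar[r,phantom,"\scriptstyle\bot"] &
    \M \ar[l,shift left=2,"G"]
  \end{tikzcd}
\end{equation}
The \emph{right-lifting} to $\C$ has its fibrations and weak equivalences
created by $U$, and the \emph{left-lifting} to $\K$ has its cofibrations
and weak equivalences created by $V$. To show that a lifting exists, one
must check a homotopical condition, called acyclicity, and one must
construct the factorizations.

When the categories are locally presentable, the second task can be done
once and for all. For cofibrantly generated model structures, this
follows from Quillen's small object argument on the right, and from a
theorem of Makkai and Rosick\'y~\cite{MR} on the left. For the larger
class of \emph{accessible} model structures~\cite{Ros}, it was asserted by
Hess, K\k{e}dziorek, Riehl and Shipley~\cite{HKRS}. Garner, K\k{e}dziorek
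and Riehl~\cite{GKR} found an error in that argument and gave two correct
proofs.

One of these proofs uses the algebraic weak factorization systems and
double categories of~\cite{BG}. The other, which is the simplest that we
know of in the literature, forms a category of ``cloven'' left or right
maps in $\M$ and pulls it back along $V$ or $U$. The factorizations come
from an adjoint to the forgetful functor of this pullback. To produce the
adjoint, one appeals to the limit theorem of Makkai and Par\'e~\cite{MP},
to two limit theorems of Bird~\cite{Bird}, to a comparison of pullbacks
with bipullbacks~\cite{JS}, and to adjoint functor theorems.

The purpose of this note is to give a proof which needs none of this.
Instead of pulling back a category, we pull back the factorization
itself. For a map $f$ of $\K$, factor $Vf$ in $\M$, apply $G$, and pull
back along the unit. The result is a factorization of $f$ whose right
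factor lies in the desired right class. Its left factor need not lie in
the desired left class. However, $f$ lies in that class just when $f$
lifts against its own right factor. We call a factorization with these
properties a \emph{test factorization}, and we show that an accessible
test factorization is all that is needed to obtain an accessible weak
factorization system (Theorem~\ref{thm:test}).

The proof of this has two parts. A self-dual diagram chase shows that the
cofree coalgebra, or the free algebra, for a test factorization is a
factorization of the required kind. Each of these two objects is then
written down as a colimit, from which its accessibility can be read off.
The existence of such objects is classical, but we include the short
proofs so that no difficulty is left in a citation.

Section~\ref{sec:proof} contains the whole argument. In
Section~\ref{sec:earlier} we compare it with the earlier proofs and
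record the sources of its ingredients.

\section{The new proof}\label{sec:proof}

\subsection{Background and statement of results}

For a class of maps $\cA$, let $\llp\cA$ and $\rlp\cA$ be the classes of
maps with the left and the right lifting property against $\cA$. A
\emph{weak factorization system} is a pair $(\cL,\cR)$ with
$\cL=\llp\cR$ and $\cR=\rlp\cL$ such that each map is an $\cL$-map
followed by an $\cR$-map. A \emph{functorial factorization} $(L,R)$ on
$\M$ consists of a functor $E\colon\M^\two\to\M$ on the arrow category
and a natural factorization
\[
  X\xrightarrow{\ Lf\ }Ef\xrightarrow{\ Rf\ }Y
\]
of each $f\colon X\to Y$. It \emph{realizes} $(\cL,\cR)$ if always
$Lf\in\cL$ and $Rf\in\cR$. We write maps of $\M^\two$ as pairs $(h,k)$,
with the domain component first.

\begin{Defn}
  A functor between locally presentable categories is \emph{accessible}
  if it preserves $\lambda$-filtered colimits for some regular cardinal
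  $\lambda$. A functorial factorization on a locally presentable category
  is \emph{accessible} if $E$ is so. A weak factorization system is
  \emph{accessible} if it has an accessible realization, and a model
  structure is \emph{accessible} if both of its weak factorization
  systems are.
\end{Defn}

Our goal is the following result, which is Theorem~2.6 of~\cite{GKR}.

\begin{Thm}\label{thm:main}
  Suppose given adjunctions~\eqref{eq:adj} between locally presentable
  categories, and an accessible weak factorization system $(\cL,\cR)$ on
  $\M$. Then
  \[
    \bigl(V^{-1}\cL,\ \rlp{(V^{-1}\cL)}\bigr)
    \qquad\text{and}\qquad
    \bigl(\llp{(U^{-1}\cR)},\ U^{-1}\cR\bigr)
  \]
  are accessible weak factorization systems on $\K$ and on $\C$
  respectively.
\end{Thm}

\begin{Cor}\label{cor:model}
  Suppose given adjunctions~\eqref{eq:adj} between locally presentable
  categories, and an accessible model structure $(\WE,\Cof,\Fib)$ on $\M$.
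  \begin{enumerate}
  \item The right-lifting to $\C$ exists if and only if
    $\llp{(U^{-1}\Fib)}\subseteq U^{-1}\WE$.
  \item The left-lifting to $\K$ exists if and only if
    $\rlp{(V^{-1}\Cof)}\subseteq V^{-1}\WE$.
  \end{enumerate}
  Each is accessible when it exists.
\end{Cor}

Recall that a locally $\lambda$-presentable category is cocomplete, that
its $\lambda$-presentable objects form an essentially small category, and
that every object is a $\lambda$-directed colimit of these. The only
other facts that we use are the following, from Chapter~1 of~\cite{AR}.
\begin{enumerate}[(P1)]
\item A locally $\lambda$-presentable category is locally
  $\mu$-presentable for each regular $\mu\geqslant\lambda$, and its arrow
  category is locally $\lambda$-presentable.
\item A locally $\lambda$-presentable category is complete, its finite
  limits commute with $\lambda$-filtered colimits, and its
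  $\lambda$-presentable objects are closed under $\lambda$-small colimits.
\item A right adjoint between locally presentable categories is
  accessible.\footnote{If $\K$ is locally $\kappa$-presentable, choose
    $\lambda\geqslant\kappa$ such that $VA$ is $\lambda$-presentable
    whenever $A$ is $\kappa$-presentable. Each $\K(A,G-)\cong\M(VA,-)$
    then preserves $\lambda$-filtered colimits, and hence so does $G$.}
\end{enumerate}

\subsection{Test factorizations}\label{sec:test}

Let $S$ be an endofunctor equipped with a transformation
$\epsilon\colon S\Rightarrow 1$. A \emph{coalgebra} is an object $Z$ with
a map $s\colon Z\to SZ$ such that $\epsilon s=1$, and a coalgebra map is a
map commuting with these structures. A \emph{cofree coalgebra} on an
object $X$ is a terminal object among coalgebras $Z$ equipped with a map
$Z\to X$. Dually, an endofunctor $T$ with $\eta\colon1\Rightarrow T$ has
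\emph{algebras} $a\colon TZ\to Z$, satisfying $a\eta=1$, and
\emph{free algebras}.

A functorial factorization makes $L$ and $R$ into endofunctors of the
arrow category, with $\epsilon_f=(1,Rf)\colon Lf\to f$ and
$\eta_f=(Lf,1)\colon f\to Rf$. An $L$-coalgebra structure on
$f\colon X\to Y$ thus amounts to a map $s\colon Y\to Ef$ with
\[
  s\circ f=Lf\qquad\text{and}\qquad Rf\circ s=1_Y,
\]
that is, to a diagonal filler for the square $(Lf,1)\colon f\to Rf$. A map
$(h,k)$ from $(f,s)$ to $(g,t)$ is a coalgebra map when $tk=E(h,k)s$.

\begin{Defn}\label{def:test}
  A functorial factorization $(L,R)$ is a \emph{left test factorization}
  for a class of maps $\cA$ if:
  \begin{enumerate}[(i)]
  \item each $Rf$ lies in $\rlp\cA$; and
  \item each map admitting an $L$-coalgebra structure lies in $\cA$.
  \end{enumerate}
  Dually, it is a \emph{right test factorization} for $\cB$ if each $Lf$
  lies in $\llp\cB$ and each map admitting an $R$-algebra structure lies
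  in $\cB$.
\end{Defn}

In the left case, a map $f$ in $\llp{(\rlp\cA)}$ lifts against $Rf$
by~(i), and so lies in $\cA$ by~(ii). Therefore
\begin{equation}\label{eq:sat}
  \cA=\llp{(\rlp\cA)},
\end{equation}
and in particular $\cA$ is closed under isomorphisms and pushouts.

\begin{Ex}\label{ex:real}
  A realization of $(\cL,\cR)$ is a left test factorization for $\cL$,
  because a coalgebra structure exhibits $f$ as a retract of $Lf$. Dually,
  it is a right test factorization for $\cR$.
\end{Ex}

Since nothing is asked of $Lf$ in a left test factorization, lifting one
is easy.

\begin{Lemma}\label{lem:lift}
  Suppose given adjunctions~\eqref{eq:adj} between locally presentable
  categories.
  \begin{enumerate}
  \item If $\cA$ has an accessible left test factorization on $\M$, then
    $V^{-1}\cA$ has one on $\K$.
  \item If $\cB$ has an accessible right test factorization on $\M$, then
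    $U^{-1}\cB$ has one on $\C$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $(L,R)$ be the given factorization. For $f\colon X\to Y$ in $\K$,
  respectively in $\C$, form the pullback on the left, respectively the
  pushout on the right:
  \[
    \begin{tikzcd}
      E'f \ar[r] \ar[d,"R'f"'] & GEVf \ar[d,"GRVf"] &
      FUX \ar[r,"\text{counit}"] \ar[d,"FLUf"'] & X \ar[d,"L'f"] \\
      Y \ar[r,"\text{unit}"'] & GVY &
      FEUf \ar[r] & E'f.
    \end{tikzcd}
  \]
  In case~(1), $f$ and the transpose of $LVf$ induce a map
  $L'f\colon X\to E'f$, giving a functorial factorization $(L',R')$. If
  $Vj\in\cA$, then $Vj$ lifts against $RVf$; so $j$ lifts against $GRVf$,
  and hence against its pullback $R'f$. This is~(i). If $s$ is an
  $L'$-coalgebra structure on $f$, then the transpose of
  $Y\xrightarrow{s}E'f\to GEVf$ is an $L$-coalgebra structure on $Vf$, so
  that $Vf\in\cA$. This is~(ii). Case~(2) is dual. In both cases $E'$ is a
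  pullback or pushout of functors which are accessible by~(P3), and so is
  accessible by (P1) and~(P2).
\end{proof}

The next result turns a test factorization into a true one. We state it
on the left; its dual concerns right test factorizations, pullbacks and
free algebras.

\begin{Prop}\label{prop:formal}
  Let $(L,R)$ be a left test factorization for $\cA$ on a category with
  pushouts, and let $(x,q)\colon c\to f$ exhibit $(c,s)$ as a cofree
  $L$-coalgebra on $f\colon X\to Y$. Then $x$ is invertible, and
  $f=q\circ(cx^{-1})$ with $cx^{-1}\in\cA$ and $q\in\rlp\cA$.
\end{Prop}

\begin{proof}
  Maps $1_A\to g$ in the arrow category are just maps $A\to\dom g$, and
  $\epsilon_g$ is the identity on domains. So $1_A$ has a unique coalgebra
  structure, and every map from $1_A$ to a coalgebra is a coalgebra map.
  Cofreeness now says that each map $A\to X$ factors uniquely through $x$.
  Thus $x$ is invertible, and $cx^{-1}\in\cA$ by~(ii).

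  Write $Z$ for the codomain of $c$. Given $j\in\cA$ and a square
  $(h,k)\colon j\to q$, push out $j$ along $h$ as on the left below, so
  that $pn=k$ and $i\in\cA$.
  \[
    \begin{tikzcd}[column sep=large]
      A \ar[r,"h"] \ar[d,"j"'] & Z \ar[d,"i"'] \ar[dr,"q"] & &
      Z \ar[r,"{E(1,i)s}"] \ar[d,"i"'] & E(ic) \ar[d,"R(ic)"] \\
      B \ar[r,"n"'] & P \ar[r,"p"'] & Y &
      P \ar[r,equal] \ar[ur,dashed,"t"] & P
    \end{tikzcd}
  \]
  The square on the right commutes, since
  $R(ic)\circ E(1,i)s=i\circ Rc\circ s=i$, and by~(i) it has a filler $t$.
  We have $tic=E(1,i)\circ Lc=L(ic)$. So $(ic,t)$ is a coalgebra, and the
  upper triangle says that $(1,i)\colon(c,s)\to(ic,t)$ is a coalgebra map.
  It is a map over $f$, if we equip $ic$ with $(x,p)\colon ic\to f$. As
  $(c,s)$ is terminal among coalgebras over $f$, this map has a retraction
  over $f$. Its codomain component $r\colon P\to Z$ satisfies $ri=1$ and
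  $qr=p$, and so $rn$ is a filler for $(h,k)$.
\end{proof}

\subsection{Cofree coalgebras and free algebras}\label{sec:free}

It remains to construct the objects to which
Proposition~\ref{prop:formal} and its dual apply. For the next two
results, let $\lambda$ be an uncountable regular cardinal, let $\HH$ be
locally $\lambda$-presentable, and let $S\colon\HH\to\HH$ preserve
$\lambda$-filtered colimits and be equipped with
$\epsilon\colon S\Rightarrow1$. Colimits of coalgebras are formed in
$\HH$. Call a coalgebra \emph{small} if its underlying object is
$\lambda$-presentable; there is only a set of these up to isomorphism.

\begin{Lemma}\label{lem:small}
  Every coalgebra $(Z,s)$ is a $\lambda$-directed colimit of small
  coalgebras $Z_D$. Each coalgebra map from a small coalgebra to $Z$
  factors, as a coalgebra map, through one of the injections
  $z_D\colon Z_D\to Z$.
\end{Lemma}

\begin{proof}
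  Write $Z$ as a $\lambda$-directed colimit of $\lambda$-presentable
  objects $(Z_i)_{i\in I}$, with transition maps $z_{ik}$ and injections
  $z_i$. As $SZ=\colim SZ_i$, we can choose for each $i$ some
  $i'\geqslant i$ and some $s_i\colon Z_i\to SZ_{i'}$ lifting $sz_i$. The
  maps $\epsilon s_i$ and $z_{ii'}$ become equal in $Z$, so on enlarging
  $i'$ we may assume that they are equal. For $i\leqslant k$, the maps
  $s_i$ and $s_kz_{ik}$ become equal in $SZ$; choose
  $i*k\geqslant i',k'$ such that they become equal in $SZ_{i*k}$.

  Call $D\subseteq I$ \emph{closed} if it is closed under $i\mapsto i'$
  and $(i\leqslant k)\mapsto i*k$, and then put $Z_D=\colim_{i\in D}Z_i$.
  By our choices, the composites $Z_i\xrightarrow{s_i}SZ_{i'}\to SZ_D$
  form a cocone, and the induced $s_D\colon Z_D\to SZ_D$ satisfies
  $\epsilon s_D=1$. Inclusions of closed sets induce coalgebra maps, and
  $(Z_I,s_I)=(Z,s)$. Since $\lambda$ is uncountable, each subset of $I$ of
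  size $<\lambda$ lies in a closed set of size $<\lambda$. These closed
  sets therefore form a $\lambda$-directed poset with union $I$, so that
  $Z=\colim_DZ_D$; and for each of them $Z_D$ is small by~(P2).

  Finally, let $u\colon(J,t)\to(Z,s)$ be a coalgebra map with $J$ small,
  and write $u=z_Dv$ in $\HH$. The maps $s_Dv$ and $Sv\circ t$ become
  equal in $SZ=\colim_DSZ_D$, so on enlarging $D$ we may assume that $v$
  is a coalgebra map.
\end{proof}

\begin{Prop}\label{prop:cofree}
  The cofree coalgebra $QX$ on $X\in\HH$ exists, and is the colimit of all
  small coalgebras over $X$. The functor $Q\colon\HH\to\HH$ preserves
  $\lambda$-filtered colimits.
\end{Prop}

\begin{proof}
  The colimit is indexed by the small coalgebras $J$ equipped with a map
  $y\colon J\to X$, and the coalgebra maps over $X$ between them. Let
  $\iota_y\colon J\to QX$ be its injections, and define $e\colon QX\to X$
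  by $e\iota_y=y$.

  Let $Z=\colim Z_D$ be any coalgebra, presented as in
  Lemma~\ref{lem:small}, and let $x\colon Z\to X$. The maps $\iota_{xz_D}$
  induce a coalgebra map $\hat x\colon Z\to QX$ with $e\hat x=x$. By the
  last clause of the lemma, $\hat xu=\iota_{xu}$ for every coalgebra map
  $u$ from a small coalgebra to $Z$. In particular $\hat e\iota_y=\iota_y$
  for all $y$, so $\hat e=1$. Hence any coalgebra map $w\colon Z\to QX$
  with $ew=x$ satisfies $wz_D=\hat ewz_D=\iota_{xz_D}$, and so $w=\hat x$.
  Thus $QX$ is cofree.

  For the last claim, $QX$ is the coend $\int^J\HH(J,X)\cdot J$ over small
  coalgebras $J$, and each $\HH(J,-)$ preserves $\lambda$-filtered
  colimits.
\end{proof}

\begin{Prop}\label{prop:free}
  Let $\lambda$ be a regular cardinal, let $\HH$ be cocomplete, and let
  $T\colon\HH\to\HH$ preserve $\lambda$-filtered colimits and be equipped
  with $\eta\colon1\Rightarrow T$. The free algebra on each $X\in\HH$
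  exists and, as an endofunctor of $\HH$, preserves $\lambda$-filtered
  colimits.
\end{Prop}

\begin{proof}
  We define objects $Z_\beta$ and maps
  $a_{\alpha\beta}\colon TZ_\alpha\to Z_\beta$ for $\alpha<\beta<\lambda$,
  writing $z_{\alpha\beta}=a_{\alpha\beta}\eta\colon Z_\alpha\to Z_\beta$.
  Put $Z_0=X$. For $\beta>0$, let $(a_{\alpha\beta})_{\alpha<\beta}$ be a
  colimit cocone for the diagram of all the pairs
  $Tz_{\gamma\alpha},\ \eta a_{\gamma\alpha}\colon
  TZ_\gamma\rightrightarrows TZ_\alpha$ with $\gamma<\alpha<\beta$ on the
  objects $(TZ_\alpha)_{\alpha<\beta}$. Thus
  \[
    a_{\alpha\beta}\circ Tz_{\gamma\alpha}=a_{\gamma\beta}
    =z_{\alpha\beta}\circ a_{\gamma\alpha}.
  \]
  Precomposing the second equation with $\eta$ shows that the
  $z_{\alpha\beta}$ form a chain. Let $Z$ be its colimit, with injections
  $z_\beta$. By the displayed equations, the maps
  $z_\beta a_{\alpha\beta}$ do not depend on $\beta$ and form a cocone on
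  the chain $(TZ_\alpha)$. They therefore induce $a\colon TZ\to Z$, and
  $a\eta=1$ because $a\eta z_\alpha=z_\beta z_{\alpha\beta}=z_\alpha$.

  An algebra map $(Z,a)\to(P,b)$ is the same as a family of maps
  $h_\beta\colon Z_\beta\to P$ such that
  $h_\beta a_{\alpha\beta}=b\circ Th_\alpha$ for all $\alpha<\beta$; such
  a family is automatically a cocone, as we see by precomposing with
  $\eta$. Given $h_0$, these equations have a unique recursive solution,
  because at each stage the maps $b\circ Th_\alpha$ form a cocone on the
  diagram defining $Z_\beta$:
  \[
    b\circ Th_\alpha\circ Tz_{\gamma\alpha}=b\circ Th_\gamma
    =h_\alpha a_{\gamma\alpha}=b\circ Th_\alpha\circ\eta a_{\gamma\alpha}.
  \]
  So $z_0$ exhibits $Z$ as free on $X$. Since colimits commute with
  colimits, each $Z_\beta$ preserves $\lambda$-filtered colimits as a
  functor of $X$ by induction, and hence so does $Z$.
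\end{proof}

\subsection{Lifting weak factorization systems and model structures}

Combining the two preceding subsections gives a criterion which makes no
mention of adjunctions.

\begin{Thm}\label{thm:test}
  A class of maps in a locally presentable category is the left
  (respectively, right) class of an accessible weak factorization system
  if and only if it has an accessible left (respectively, right) test
  factorization.
\end{Thm}

\begin{proof}
  Necessity is Example~\ref{ex:real}. Conversely, let $(L,R)$ be an
  accessible left test factorization for $\cA$ on $\K$. Choose an
  uncountable $\lambda$ such that $\K^\two$ is locally
  $\lambda$-presentable and $E$, hence also $L$, preserves
  $\lambda$-filtered colimits. Proposition~\ref{prop:cofree} gives cofree
  $L$-coalgebras $Qf\to f$, naturally in $f$. By
  Proposition~\ref{prop:formal}, they yield a functorial
  $(\cA,\rlp\cA)$-factorization, whose middle functor $\cod\circ\,Q$
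  preserves $\lambda$-filtered colimits. In view of~\eqref{eq:sat},
  $(\cA,\rlp\cA)$ is an accessible weak factorization system. On the
  right, use Proposition~\ref{prop:free} and the duals of
  Proposition~\ref{prop:formal} and of~\eqref{eq:sat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Example~\ref{ex:real} and Lemma~\ref{lem:lift}, the class
  $V^{-1}\cL$ has an accessible left test factorization, and $U^{-1}\cR$
  has an accessible right test factorization. Now apply
  Theorem~\ref{thm:test}.
\end{proof}

The corollary follows by the usual retract argument, as
in~\cite[Proposition~2.1.4]{HKRS}.

\begin{proof}[Proof of Corollary~\ref{cor:model}]
  We prove~(1), the other case being dual. The condition is clearly
  necessary, so assume it. Put $\WE'=U^{-1}\WE$, $\Fib'=U^{-1}\Fib$ and
  $\Cof'=\llp{(\Fib'\cap\WE')}$. By Theorem~\ref{thm:main}, both
  $(\Cof',\Fib'\cap\WE')$ and $(\llp{\Fib'},\Fib')$ are accessible weak
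  factorization systems, and by assumption
  $\llp{\Fib'}\subseteq\Cof'\cap\WE'$. Conversely, factor a map
  $f\in\Cof'\cap\WE'$ as $pi$ with $i\in\llp{\Fib'}$ and $p\in\Fib'$. Then
  $p\in\WE'$ by 2-out-of-3, so $f$ lifts against $p$ and is a retract of
  $i$. Hence $\llp{\Fib'}=\Cof'\cap\WE'$.
\end{proof}

\begin{Rk}
  The proof also bounds the rank of accessibility. Suppose that the
  categories are locally $\lambda$-presentable, and that $E$ and the
  relevant right adjoint $G$ or $U$ preserve $\lambda$-filtered colimits.
  Then so does the lifted factorization, provided in the left case that
  $\lambda$ is uncountable. For earlier results which keep track of ranks,
  see~\cite[Appendix~B]{Henry}.
\end{Rk}

\section{The earlier proofs}\label{sec:earlier}

\subsection{Comparison}

The closest argument to ours is the first proof of~\cite{GKR}, whose
results we cite by their numbers in the arXiv version. The coalgebras for
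the factorization $(L',R')$ of Lemma~\ref{lem:lift} are the maps $f$
equipped with an $L$-coalgebra structure on $Vf$. These are the objects of
the pullback category of~\cite{GKR}, so the two proofs arrive at
isomorphic factorizations. They differ in what is needed to get there.

In~\cite{GKR}, Lemmas~2.11 and~2.14 show in turn that the category of
cloven maps and its pullback are locally presentable, and that their
forgetful functors have adjoints. This is where the following results
enter:
\begin{itemize}
\item accessible categories are closed under
  bilimits~\cite[Theorem~5.1.6]{MP};
\item a complete or cocomplete accessible category is locally
  presentable~\cite[2.47]{AR};
\item locally presentable categories are closed under bilimits of right
  adjoints and of left adjoints~\cite[Theorems~2.18 and~3.15]{Bird};
\item pullbacks of isofibrations are bipullbacks~\cite{JS};
\item the left and right adjoint functor theorems for locally presentable
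  categories.
\end{itemize}
We neither use nor reprove these theorems. Lemma~\ref{lem:lift} replaces
the pullback of categories by a pullback or pushout of objects. After it,
only one endofunctor of one category is in play, and the two colimits of
Section~\ref{sec:free} suffice.

The remaining steps in~\cite{GKR} are Lemma~2.12 and Propositions~2.15
and~2.17, and our Proposition~\ref{prop:formal} is a shortened form of
these. The use of identity maps to control the domain, and the idea of
extending a coalgebra structure along a left map, are taken from there.
Pushing out the lifting problem lets us avoid factoring the right factor
a second time.

The second proof of~\cite{GKR} first replaces the given factorization by
an algebraic weak factorization system, then adjusts it so that its left
or right maps are closed under retracts, and finally lifts it
by~\cite[Proposition~13]{BG}, which again rests on Bird's theorems.
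Closure under retracts was the point overlooked in~\cite{HKRS}. For a test
factorization it is automatic, by~\eqref{eq:sat}.

\subsection{Sources of the ingredients}

The model for a right test factorization is the first step of the small
object argument, whose algebras Garner~\cite{Garner} identified as maps
with chosen liftings. Barthel and Riehl~\cite{BR} pass from more general
one-step factorizations to free algebras, in a topological setting. They
control the resulting left factor by assuming either a composition law for
algebras or a comonad structure on the one-step left factor. In
Theorem~\ref{thm:test}, the lifting property of
Definition~\ref{def:test} takes the place of that structure. The use of a
pushout to transport a pointed endofunctor along an adjunction goes back
at least to Kelly~\cite{Kelly}.

The statements of Section~\ref{sec:free} are not new.
Proposition~\ref{prop:free} is due to Kelly~\cite{Kelly}, and our proof
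is a compressed version of the algebraic chains of Koubek and
Reiterman~\cite{KR}, as adapted to pointed endofunctors by
Bourke~\cite[Appendix~A]{Bourke}. Lemma~\ref{lem:small} is a very special
case of results on inserters and equifiers which go back to Ulmer
(see~\cite{Pos} and~\cite[Appendix~A]{Henry}), and we proved it by the
familiar L\"owenheim--Skolem closure argument. Building terminal
coalgebras from small ones is also a standard device; see for
example~\cite{Barr}. The colimit in Proposition~\ref{prop:cofree} is a
density comonad of the kind used in~\cite{Garner}, and small dense
categories of coalgebras were applied to accessible weak factorization
systems by Rosick\'y~\cite[Theorem~4.3]{Ros}.

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y,
\emph{Locally presentable and accessible categories},
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

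\bibitem{Barr}
M.~Barr,
Terminal coalgebras in well-founded set theory,
\emph{Theoret. Comput. Sci.} 114 (1993), 299--315.

\bibitem{BR}
T.~Barthel and E.~Riehl,
On the construction of functorial factorizations for model categories,
\emph{Algebr. Geom. Topol.} 13 (2013), 1089--1124.

\bibitem{Bird}
G.~J. Bird,
\emph{Limits in 2-categories of locally-presented categories},
PhD thesis, University of Sydney, 1984.

\bibitem{Bourke}
J.~Bourke,
Equipping weak equivalences with algebraic structure,
\emph{Math. Z.} 294 (2020), 995--1019.

\bibitem{BG}
J.~Bourke and R.~Garner,
Algebraic weak factorisation systems I: accessible AWFS,
\emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{Garner}
R.~Garner,
Understanding the small object argument,
\emph{Appl. Categ. Structures} 17 (2009), 247--285.

\bibitem{GKR}
R.~Garner, M.~K\k{e}dziorek and E.~Riehl,
Lifting accessible model structures,
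\emph{J. Topol.} 13 (2020), 59--76; arXiv:1802.09889.

\bibitem{Henry}
S.~Henry,
Combinatorial and accessible weak model categories,
arXiv:2005.02360.

\bibitem{HKRS}
K.~Hess, M.~K\k{e}dziorek, E.~Riehl and B.~Shipley,
A necessary and sufficient condition for induced model structures,
\emph{J. Topol.} 10 (2017), 324--369.

\bibitem{JS}
A.~Joyal and R.~Street,
Pullbacks equivalent to pseudopullbacks,
\emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 34 (1993), 153--156.

\bibitem{Kelly}
G.~M. Kelly,
A unified treatment of transfinite constructions for free algebras, free
monoids, colimits, associated sheaves, and so on,
\emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{KR}
V.~Koubek and J.~Reiterman,
Categorical constructions of free algebras, colimits, and completions of
partial algebras,
\emph{J. Pure Appl. Algebra} 14 (1979), 195--231.

\bibitem{MP}
M.~Makkai and R.~Par\'e,
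\emph{Accessible categories: the foundations of categorical model theory},
Contemp. Math. 104, American Mathematical Society, 1989.

\bibitem{MR}
M.~Makkai and J.~Rosick\'y,
Cellular categories,
\emph{J. Pure Appl. Algebra} 218 (2014), 1652--1664.

\bibitem{Pos}
L.~Positselski,
Notes on limits of accessible categories,
arXiv:2310.16773.

\bibitem{Ros}
J.~Rosick\'y,
Accessible model categories,
\emph{Appl. Categ. Structures} 25 (2017), 187--196; arXiv:1503.05010.

\end{thebibliography}

\end{document}
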